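\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\BM}{\mathbb{M}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spt}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathop{\perp}\nolimits}

\begin{document}

\title[The Gurarij space and the Poulsen simplex]{Imaginaries and Group Topologies for the Gurarij Space and the Poulsen Simplex}
\author{Claude}
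\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the theory of the Gurarij space has weak elimination of hyperimaginaries and is rosy, and we give a geometric description of thorn-independence. We also find all group topologies on its linear isometry group that are coarser than the strong operator topology. In particular, that group is totally minimal. The same results hold for the Poulsen simplex. The results on group topologies also hold for the noncommutative Gurarij space and the noncommutative Poulsen simplex.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We determine the imaginary elements of the Gurarij space, and the continuous homomorphic images of its linear isometry group. The Gurarij space is the universal, approximately homogeneous, separable Banach space. It plays the role among Banach spaces that the Urysohn space plays among metric spaces. The continuous affine functions on the Poulsen simplex play that role among function systems, and both objects have noncommutative analogues [Lu].

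Ben Yaacov and Henson [BH] showed that the theory of the Gurarij space is separably categorical and eliminates quantifiers. The theory is unstable, and the paper [GL] remarks that its good model-theoretic behavior may end there. Two natural problems remain.

The first is to describe the imaginaries, and to decide whether the theory is rosy, that is, has a strict independence relation in all imaginary sorts. Ealy and Goldbring [EG] introduced rosiness in continuous logic. They proved that the Urysohn sphere weakly eliminates finitary imaginaries, and is rosy with respect to those imaginaries. For the Gurarij space we treat all hyperimaginaries. The Support Theorem \ref{t-support} says that each of them amounts to a closed subspace, given up to a compact group of isometries. Theorem \ref{t-rosy} says that the theory is rosy. Closed subspaces $A,B$ containing a closed subspace $C$ are thorn-independent over $C$ exactly when
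$$A\cap B=C\quad\mbox{and}\quad A+B\mbox{ is closed}.$$

The second problem is whether the isometry group is minimal. A Hausdorff topological group is \emph{minimal} if it has no strictly coarser Hausdorff group topology, and \emph{totally minimal} if all its Hausdorff quotients are minimal. The general question of which homogeneous structures have minimal automorphism groups is raised in [DM] and [GN]. Total minimality is known for the unitary group (Stoyanov [St]), the group of measure preserving transformations (Glasner [Gl]), and the isometry groups of the Urysohn sphere (Uspenskij [U08]), the Urysohn space [GN], and the infinite dimensional hyperbolic space [Du]. Ben Yaacov and Tsankov [BT] proved it for every stable separably categorical structure. Stability cannot simply be dropped from their theorem, since $\Aut(\mathbb{Q},<)$ is not minimal.

None of these results applies to the Gurarij space, whose isometry group is a universal Polish group [BY]. The Minimality Theorem \ref{t-minimal} shows that this group is totally minimal. So are the automorphism groups of the Poulsen simplex and of the two noncommutative objects. The proof does not use Roelcke precompactness.

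Both problems are solved by passing to the dual. The relative position of two copies of a space is described by a convex relation on its dual ball. A hyperimaginary, or a coarser group topology, gives a family of such relations that is essentially closed under composition. Following Uspenskij [U01], [U08], we take the greatest reflexive relation in the family. It is a closed convex equivalence relation, and we show that every such relation is the relation of agreeing on a closed subspace.

Section 2 collects the background, and Section 3 contains the lemmas on relations. Imaginaries are treated in Section 4 and group topologies in Section 5. The last two of these sections can be read independently.

\section{Background}

\subsection{Five Categories}

We work in one of the following categories.
\begin{itemize}
\item[(1)] Real Banach spaces, with linear contractions.
\item[(2)] Complex Banach spaces, with linear contractions.
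\item[(3)] Function systems (closed unital subspaces of real spaces $C(L)$ with $L$ compact), with unital linear contractions.
\item[(4)] Operator spaces, with complete contractions.
\item[(5)] Operator systems, with unital completely positive maps.
\end{itemize}
Cases (1)--(3) are \emph{commutative}, and cases (3) and (5) are \emph{unital}. The scalar field is $\BF$. All objects are complete. A \emph{subobject} is a closed subspace, which in the unital cases must be self-adjoint and contain $1$. An \emph{embedding} is an isometric morphism in (1)--(3), and a completely isometric morphism in (4) and (5). For a linear map $\varphi$, we write $\|\varphi\|_A$ for the ordinary norm of its restriction to a subspace $A$.

A \emph{block} is an object isomorphic to some $\ell_\infty^n$ in the commutative cases, and to a finite product of full matrix algebras in the other cases. Finite products of blocks are blocks. A morphism into a product is a tuple of morphisms, and it is an embedding if one of its coordinates is.

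\begin{fact}\label{f-injective} (Hahn--Banach, Arveson, Wittstock; see [Pa].)
Every morphism from a subobject of $E$ into a block extends to a morphism on $E$.
\end{fact}

For a block $I$, the set $\Mor(E,I)$ of morphisms is convex, and compact in the topology of pointwise convergence. Put $K(E)=\Mor(E,\BF)$. Let $V(E)$ be the self-adjoint part of $E$ in the unital cases, and the underlying real space of $E$ otherwise. Taking real parts identifies $K(E)$ with the state space of $V(E)$ in the unital cases, and with the dual unit ball of $V(E)$ otherwise.

\begin{rmk}\label{r-difference}
(i) Suppose $\varphi\in V(E)^*$, $\|\varphi\|\le 2$, and in the unital cases $\varphi(1)=0$. Then $\varphi$ is the difference of two members of $K(E)$.

(ii) If $C$ is a subobject of $E$ and $v\in V(E)$, then
$$2\dist(v,C)=\max\{|f(v)-f'(v)|\colon f,f'\in K(E)\mbox{ agree on }C\}.$$
\end{rmk}

\begin{proof}
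(i): In the non-unital cases take $\varphi/2$ and $-\varphi/2$. In the unital cases, represent $\varphi$ by a signed measure of the same norm on the state space. Its positive and negative parts have the same mass $t\le1$. Add $1-t$ times a fixed state to each. Part (ii) follows from (i) and the Hahn--Banach theorem.
\end{proof}

\subsection{The Homogeneous Objects}

\emph{In the rest of the paper, $X$ is the real Gurarij space, the complex Gurarij space, the Poulsen system, the noncommutative Gurarij space, or the noncommutative Poulsen system, according as we are in case (1), (2), (3), (4), or (5). We let $G=\Aut(X)$.}

We give $G$ the topology of pointwise norm convergence, and call it the \emph{strong topology}. In case (3), $G$ is the group of affine homeomorphisms of the Poulsen simplex $K(X)$, with the topology of uniform convergence.

\begin{fact}\label{f-X} (See [Lu].)
$X$ is separable and has the following properties.
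\begin{itemize}
\item[(i)] For each finite $F\subseteq X$ and $\varepsilon>0$, some subobject of $X$ is a block that comes within $\varepsilon$ of each point of $F$.
\item[(ii)] Every block embeds in $X$. In the commutative cases, every separable object does.
\item[(iii)] If $B$ is a finite dimensional subobject of $X$, $\varphi\colon B\to X$ is an embedding, and $\varepsilon>0$, then $\|h-\varphi\|_B<\varepsilon$ for some $h\in G$.
\end{itemize}
\end{fact}

For a finite dimensional subspace $A$ of $X$, let
$$U(A,\eta)=\{g\in G\colon\|g-\id\|_A<\eta\}.$$
These sets form a base of strong neighborhoods of the identity. By (i), this is still true if we use only subobjects $A$ that are blocks.

\subsection{Hyperimaginaries and Rosiness}

We use continuous logic as presented in [BBHU] and [BU]. An object is regarded as a metric structure by way of its unit ball.

\begin{fact}\label{f-QE} ([BH] for case (1); [GL] and [Lu] for the others.)
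In the commutative cases, the theory of $X$ eliminates quantifiers.
\end{fact}

In those cases we let $\BM$ be a monster model of that theory. By Facts \ref{f-X} (ii) and \ref{f-QE} and saturation, each embedding between small subobjects of $\BM$ extends to an automorphism. Also, if $C$ is a subobject of a small object $A$, then each embedding of $C$ in $\BM$ extends to $A$.

A \emph{hyperimaginary} $e$ is the class of a small tuple under an equivalence relation that is type-definable without parameters. Its stabilizer is denoted by $\Aut(\BM/e)$. Each element of the imaginary expansion $\BM^{eq}$ of [BU] is a hyperimaginary given by a countable tuple. An element is algebraic over a small set exactly when its orbit over that set is compact. \emph{Weak elimination of hyperimaginaries} means that for each $e$ there is a small $S\subseteq\BM$ such that $\Aut(\BM/S)\subseteq\Aut(\BM/e)$, and each element of $S$ has a compact orbit under $\Aut(\BM/e)$.

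The next definition is the continuous version, from [EG], of a definition of Adler [Ad].

\begin{df}\label{d-strict}
A ternary relation $\ind$ on small subsets of $\BM^{eq}$ is a \emph{strict countable independence relation} if it is invariant under automorphisms and has these properties.
\begin{itemize}
\item \emph{Monotonicity:} $A\ind_CB$ is preserved when $A$ and $B$ shrink.
\item \emph{Base monotonicity:} If $D\subseteq C\subseteq B$ and $A\ind_DB$, then $A\ind_CB$.
\item \emph{Transitivity:} If $D\subseteq C\subseteq B$, $B\ind_CA$, and $C\ind_DA$, then $B\ind_DA$.
\item \emph{Normality:} If $A\ind_CB$, then $AC\ind_CB$.
\item \emph{Extension:} If $A\ind_CB$ and $B\subseteq B'$, then $A'\ind_CB'$ for some $A'\equiv_{BC}A$.
\item \emph{Countable character:} If $A_0\ind_CB$ for all countable $A_0\subseteq A$, then $A\ind_CB$.
\item \emph{Local character:} For each $A$ there is a cardinal $\kappa$ such that every $B$ has a subset $C$ with $|C|<\kappa$ and $A\ind_CB$.
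\item \emph{Anti-reflexivity:} If $a\ind_Ca$, then $a\in\acl(C)$.
\end{itemize}
\end{df}

\begin{fact}\label{f-thorn} (See [EG].)
A theory is rosy if and only if it has a strict countable independence relation on $\BM^{eq}$. Each such relation implies thorn-independence. If $A$ is thorn-independent from $B$ over $C$, then
$$\acl(AC')\cap\acl(BC)=\acl(C')\quad\mbox{whenever}\quad C\subseteq C'\subseteq\acl(BC).$$
\end{fact}

\section{Closed Relations}

\subsection{The Greatest Relation}

For relations $D,D'$ on a set $K$, we let $D\circ D'$ be the set of pairs $(f,f'')$ such that $(f,f')\in D$ and $(f',f'')\in D'$ for some $f'$. The diagonal is denoted by $\Delta$. The following lemma is a form of Uspenskij's argument.

\begin{lemma}\label{l-greatest}
Let $\cu D$ be a family of closed relations on a topological space $K$, each with domain and range $K$. Suppose that:
\begin{itemize}
\item[(a)] $\Delta\in\cu D$, and $\cu D$ is closed under converses.
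\item[(b)] If $D,D'\in\cu D$, then some member of $\cu D$ contains $D\circ D'$.
\item[(c)] The closure of the union of any directed subfamily of $\cu D$ belongs to $\cu D$.
\end{itemize}
Then $\cu D$ has a greatest reflexive member $R$. It is an equivalence relation, and $D\circ R\circ D^{-1}\subseteq R$ for every $D\in\cu D$.
\end{lemma}

\begin{proof}
If $D$ and $D'$ are reflexive, then $D\circ D'$ contains both. So by (b) the reflexive members form a directed family, and by (c) there is a greatest one, $R$. Each of $R^{-1}$, $R\circ R$, and $D\circ R\circ D^{-1}$ is reflexive and is contained in a member of $\cu D$. Hence each is contained in $R$.
\end{proof}

\subsection{Convex Equivalence Relations}

A relation on a convex set $K$ is \emph{convex} if it is a convex subset of $K\times K$. The first lemma uses a standard cancellation argument for convex combinations.

\begin{lemma}\label{l-cancel}
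Let $R$ be a closed convex equivalence relation on a compact convex subset $K$ of a locally convex space. Then
$$Z_R=\{t(h-h')\colon t\ge0,\ (h,h')\in R\}$$
is a real linear subspace, and for $f,f'\in K$ we have $f\,R\,f'$ if and only if $f-f'\in Z_R$.
\end{lemma}

\begin{proof}
$Z_R$ is a symmetric convex cone, and hence a subspace. Suppose $f-f'=t(h-h')$ where $t\ge0$ and $h\,R\,h'$. For $\lambda\in[0,1]$ put
$$p_\lambda=\lambda f+(1-\lambda)h',\qquad p'_\lambda=\lambda f'+(1-\lambda)h'.$$
Let $\Lambda$ be the closed set of $\lambda$ such that $p_\lambda\,R\,p'_\lambda$. For $\lambda=1/(1+t)$ we have $p_\lambda=\lambda f'+(1-\lambda)h$, so this $\lambda$ is a positive member of $\Lambda$. If $\lambda\in\Lambda$ and $\mu=2\lambda/(1+\lambda)$, then by convexity
$$p_\mu=\frac{\lambda f+p_\lambda}{1+\lambda}\ \ R\ \ \frac{\lambda f+p'_\lambda}{1+\lambda}=\frac{\lambda f'+p_\lambda}{1+\lambda}\ \ R\ \ \frac{\lambda f'+p'_\lambda}{1+\lambda}=p'_\mu.$$
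Thus $\mu\in\Lambda$. The iterates of $\lambda\mapsto2\lambda/(1+\lambda)$ converge to $1$, so $1\in\Lambda$ and $f\,R\,f'$. The converse is trivial.
\end{proof}

\begin{prop}\label{p-subspace}
Let $R$ be a closed convex equivalence relation on $K(E)$, viewed as a subset of $V(E)^*$. Let
$$S=\{v\in V(E)\colon f(v)=f'(v)\mbox{ for all }(f,f')\in R\}.$$
Then $f\,R\,f'$ if and only if $f$ and $f'$ agree on $S$.
\end{prop}

\begin{proof}
By Remark \ref{r-difference} (i) and Lemma \ref{l-cancel}, the unit ball of $Z_R$ is the intersection of the dual unit ball with $\{f-f'\colon(f,f')\in R\}$. So it is weak$^*$ compact. By the Krein--Smulian theorem, $Z_R$ is weak$^*$ closed, and hence is the annihilator of $S$. Now apply Lemma \ref{l-cancel} again.
\end{proof}

\section{Imaginaries}

\emph{Throughout this section we are in one of the commutative cases.}

\subsection{Free Amalgams}

\begin{lemma}\label{l-amalgam}
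Let $B$ be a small subobject of $\BM$, let $C$ be a subobject of a small object $A$, and let $x\colon C\to B$ be an embedding. Then $x$ extends to an embedding $z\colon A\to\BM$ such that:
\begin{itemize}
\item[(i)] If $\varphi\in K(B)$, $f\in K(A)$, and $\varphi x=f|_C$, then there is a $\psi\in K(\BM)$ with $\psi|_B=\varphi$ and $\psi z=f$.
\item[(ii)] $\dist(za,B)=\dist(a,C)$ for all $a\in A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L$ be the compact set of pairs $(\varphi,f)$ as in (i). By Fact \ref{f-injective}, $L$ projects onto both $K(B)$ and $K(A)$. So evaluation embeds $B$ and $A$ in $C(L)$, in a way that identifies $c$ with $xc$ for $c\in C$. Embed the subobject that they generate into $\BM$ over $B$. This gives $z$. Evaluation at $(\varphi,f)$ extends to a member of $K(\BM)$, so (i) holds.

The inequality $\le$ in (ii) is clear. By Remark \ref{r-difference} (ii), there are $f,f'\in K(A)$ that agree on $C$ and differ by $2\dist(a,C)$ at $a$. Choose $\varphi\in K(B)$ with $\varphi x=f|_C$, and apply (i) to $(\varphi,f)$ and to $(\varphi,f')$. We get two members of $K(\BM)$ that agree on $B$ and differ by $2\dist(a,C)$ at $za$. This proves $\ge$.
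\end{proof}

\begin{cor}\label{c-acl}
If $C$ is a small subobject of $\BM$, then every vector of $\BM$ that is algebraic over $C$ belongs to $C$.
\end{cor}

\begin{proof}
If $v\notin C$, repeated use of Lemma \ref{l-amalgam} (ii) gives infinitely many conjugates of $v$ over $C$ whose mutual distances are at least $\dist(v,C)$.
\end{proof}

\subsection{The Support Theorem}

\begin{thm}\label{t-support} (Support Theorem)
For each hyperimaginary $e$ there are a small subobject $S$ of $\BM$ and a compact group $N$ of automorphisms of $S$ such that
$$\Aut(\BM/e)=\{\sigma\in\Aut(\BM)\colon\sigma S=S\mbox{ and }\sigma|_S\in N\}.$$
If $e\in\BM^{eq}$, then $S$ is separable. In particular, the theory of $X$ has weak elimination of hyperimaginaries.
\end{thm}

\begin{proof}
Let $e$ be the class of a tuple $\vec a$. Let $A$ be the subobject generated by $\vec a$, and let $\iota\colon A\to\BM$ be the inclusion. We identify an embedding $x\colon A\to\BM$ with the tuple of its values on the unit ball of $A$. Write $x\approx y$ if $x\vec a$ and $y\vec a$ are in the same class. This is a type-definable equivalence relation on embeddings, and $\sigma$ fixes $e$ if and only if $\sigma\iota\approx\iota$.

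For embeddings $x,y$, define
$$D(x,y)=\{(\psi x,\psi y)\colon\psi\in K(\BM)\}.$$
This is a closed convex relation on $K(A)$, whose domain and range are $K(A)$. Its support function is $(u,v)\mapsto s(xu+yv)$, where
$$s(w)=\max\{\operatorname{Re}\psi(w)\colon\psi\in K(\BM)\}.$$
In the non-unital cases $s(w)=\|w\|$. In the unital case $s(w)=\|w+t1\|-t$ for any $t\ge\|w\|$. In all cases $\|w\|=\max(s(w),s(-w))$. So by Fact \ref{f-QE}, the relation $D(x,y)$ and the type of $(x,y)$ determine each other. Moreover, types converge exactly when the support functions converge pointwise.

Let $\cu D=\{D(x,y)\colon x\approx y\}$. We check the hypotheses of Lemma \ref{l-greatest}. Condition (a) is clear.

For (b), suppose $x\approx y$ and $x'\approx y'$. Let $B$ be generated by $xA\cup yA$, and $A'$ by $x'A\cup y'A$. Apply Lemma \ref{l-amalgam} to get $z\colon A'\to\BM$ with $zx'=y$. Then $x\approx y\approx zy'$, and by part (i) of that lemma,
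$$D(x,zy')\supseteq D(x,y)\circ D(x',y').$$

For (c), the support functions of a directed subfamily increase to the support function of the closure $D$ of its union, which is convex. So the corresponding types converge. The limit is realized by a pair $(x,y)$ with $D(x,y)=D$, and $x\approx y$ because $\approx$ is type-definable.

Let $R$ be the greatest reflexive member of $\cu D$, and let $S\subseteq A$ be given by Proposition \ref{p-subspace}. In the unital case $1\in S$. In the complex case $R$ is invariant under multiplication by $i$, so $S$ is a complex subspace. Thus $S$ is a subobject, and $R$ is the relation of agreeing on $S$. If $\vec a$ is countable, then $S$ is separable.
\medskip

\textbf{Claim 1.} If $\sigma$ fixes $S$ pointwise, then $\sigma$ fixes $e$.
\medskip

Let $B$ be generated by $A\cup\sigma A$. Apply Lemma \ref{l-amalgam} with $C=S$ and the inclusion of $S$ in $B$, to get $z\colon A\to\BM$. The embeddings $\iota$, $\sigma\iota$, and $z$ agree on $S$. So $D(\iota,z)$ and $D(\sigma\iota,z)$ are contained in $R$. By part (i) of the lemma and Fact \ref{f-injective}, both are equal to $R$. Since $R\in\cu D$, we get $\iota\approx z\approx\sigma\iota$.
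\medskip

\textbf{Claim 2.} If $\sigma$ fixes $e$, then $\sigma S=S$.
\medskip

Let $D=D(\iota,\sigma\iota)\in\cu D$. Suppose $\psi,\psi'\in K(\BM)$ agree on $\sigma S$. Then $(\psi\sigma\iota,\psi'\sigma\iota)\in R$, and hence
$$(\psi\iota,\psi'\iota)\in D\circ R\circ D^{-1}\subseteq R.$$
So $\psi$ and $\psi'$ agree on $S$. By Remark \ref{r-difference} (ii), $S\subseteq\sigma S$. The same argument applies to $\sigma^{-1}$.
\medskip

Now let $N=\{\sigma|_S\colon\sigma\in\Aut(\BM/e)\}=\{y|_S\colon y\approx\iota\}$. The two claims give the required description of $\Aut(\BM/e)$. For $v$ in the unit ball of $S$, the orbit $Nv$ is type-definable, and is contained in the small set $S$. It is therefore compact, since otherwise saturation would give it a separated subset that is not small. If a net in $N$ converges pointwise to a map $u$, then by saturation there is a $y\approx\iota$ with $y|_S=u$. So $N$ is a closed subset of the product of these orbits, and is compact.
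\end{proof}

\subsection{Thorn-independence}

For $e\in\BM^{eq}$, let $S_e$ be the subobject given by the Support Theorem. Thus $e\in\dcl(S_e)$ and $S_e\subseteq\acl(e)$. For a small set $A\subseteq\BM^{eq}$, let $\spt A$ be the subobject generated by all $S_e$ with $e\in A$. Then $A\subseteq\dcl\spt A$, and by Corollary \ref{c-acl}, $\spt A$ is the set of vectors that are algebraic over $A$. Note that $\spt{AB}$ is the closure of $\spt A+\spt B$. Also, each vector of $\spt A$ belongs to $\spt{A_0}$ for some countable $A_0\subseteq A$.

\begin{df}
We write $A\ind_CB$ if $\spt{AC}\cap\spt{BC}=\spt C$ and the sum $\spt{AC}+\spt{BC}$ is closed.
\end{df}

This relation is symmetric. It says that the natural map from $\spt{AC}/\spt C$ to $\BM/\spt{BC}$ is injective with closed range. So by the open mapping theorem, $A\ind_CB$ holds if and only if there is a constant $\lambda$ such that
\begin{equation}\label{e-angle}
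\dist(a,\spt C)\le\lambda\dist(a,\spt{BC})\quad\mbox{for all }a\in\spt{AC}.
\end{equation}

\begin{thm}\label{t-rosy}
The theory of $X$ is rosy, and $\ind$ is thorn-independence on $\BM^{eq}$.
\end{thm}

\begin{proof}
We first check Definition \ref{d-strict}. Invariance, normality, and monotonicity are immediate from (\ref{e-angle}).

\emph{Base monotonicity.} Let $D\subseteq C\subseteq B$, and suppose $A\ind_DB$ with constant $\lambda$. For $a\in\spt{AD}$ and $c\in\spt C$,
$$\dist(a+c,\spt C)\le\dist(a,\spt D)\le\lambda\dist(a,\spt B)=\lambda\dist(a+c,\spt B).$$
Such sums are dense in $\spt{AC}$.

\emph{Transitivity.} By symmetry we may assume $A\ind_DC$ and $A\ind_CB$. Multiplying the two constants gives $A\ind_DB$.

\emph{Extension.} By Lemma \ref{l-amalgam} (ii), there is an automorphism $\sigma$ that fixes $\spt{BC}$ pointwise, such that
$$\dist(\sigma a,\spt{B'C})=\dist(a,\spt{BC})\quad\mbox{for all }a\in\spt{ABC}.$$
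Then $\sigma$ fixes $B$ and $C$ pointwise, and $\sigma A\ind_CB'$ with the same constant.

\emph{Countable character.} If (\ref{e-angle}) fails for each integer $\lambda$, choose a witness for each. These witnesses all lie in $\spt{A_0C}$ for some countable $A_0\subseteq A$.

\emph{Local character.} The space $\spt A$ has a dense subset of size at most $|A|+\aleph_0$. Choose $C\subseteq B$ of at most that size, such that $\dist(a,\spt C)=\dist(a,\spt B)$ for each $a$ in the dense subset. This equation then holds on $\spt A+\spt C$, and hence on $\spt{AC}$.

\emph{Anti-reflexivity.} If $a\ind_Ca$, then $\spt{aC}=\spt C$, so $a\in\dcl\spt C\subseteq\acl(C)$.

By Fact \ref{f-thorn}, the theory is rosy, and $\ind$ implies thorn-independence. The converse is essentially Mackey's description of modular pairs of closed subspaces [Ma]. Suppose $A$ is thorn-independent from $B$ over $C$. Let $\varphi$ be a non-zero bounded functional on $\spt{BC}$ that vanishes on $\spt C$, and let $H$ be its kernel. Apply Fact \ref{f-thorn} with $C'$ the union of $C$ and the unit ball of $H$. We find that the closure of $\spt{AC}+H$ meets $\spt{BC}$ exactly in $H$. By the Hahn--Banach theorem, $\varphi$ extends to a bounded functional on $\BM$ that vanishes on $\spt{AC}$. Thus the natural map from $\spt{BC}/\spt C$ to $\BM/\spt{AC}$ has a surjective adjoint, and so is bounded below. This gives $B\ind_CA$, and hence $A\ind_CB$.
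\end{proof}

\section{Group Topologies}

\emph{We now allow all five cases.} The noncommutative Poulsen system does not eliminate quantifiers [GL], so we work directly with $X$ and $G$. The next lemma takes the place of Lemma \ref{l-amalgam}.

\subsection{Approximating Morphisms by Automorphisms}

Let $E$ be a finite dimensional subspace of $X$. A morphism $\theta\colon X\to B$ is \emph{$(E,\varepsilon)$-fine} if $B$ is a subobject of $X$ that is a block, $\theta$ is the identity on $B$, and each point of the unit ball of $E$ is within $\varepsilon/4$ of the unit ball of $B$. Fine morphisms exist by Facts \ref{f-X} (i) and \ref{f-injective}.

\begin{lemma}\label{l-realize}
Let $E_1,\ldots,E_n$ be finite dimensional subspaces of $X$, and let $\varepsilon>0$. For each $t$ in a finite set, let $\varphi^t_1,\ldots,\varphi^t_n$ be morphisms from $X$ into a block $I_t$. Suppose that for each $i$, some $\varphi^t_i$ is $(E_i,\varepsilon)$-fine. Then there are $h_1,\ldots,h_n\in G$ and morphisms $\psi^t\colon X\to I_t$ such that:
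\begin{itemize}
\item[(i)] $\|\psi^th_i-\varphi^t_i\|_{E_i}\le\varepsilon$ for all $i$ and $t$.
\item[(ii)] If $x\in E_i$ and $y\in E_k$ have norm at most $1$, then
$$\|h_ix-h_ky\|\le\max_t\|\varphi^t_ix-\varphi^t_ky\|+2\varepsilon.$$
\end{itemize}
\end{lemma}

\begin{proof}
By Fact \ref{f-X} (ii), we may regard $I=\prod_tI_t$ as a subobject of $X$. Let $\Phi_i=(\varphi^t_i)_t\colon X\to I$. Let $B_i$ be the range of a fine coordinate of $\Phi_i$. Then $\Phi_i$ is an embedding on $B_i$. By Fact \ref{f-X} (iii), there is an $h_i\in G$ with $\|h_i-\Phi_i\|_{B_i}<\varepsilon/2$. Both maps are contractions, so $\|h_i-\Phi_i\|_{E_i}\le\varepsilon$. This gives (ii). For (i), let $\psi^t$ extend the projection of $I$ onto $I_t$.
\end{proof}

We also need two simple facts about $G$. Let $\Theta$ be the group of scalar multiples of the identity in $G$. It is $\{\pm1\}$ in case (1), the circle in cases (2) and (4), and trivial in the unital cases.

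\begin{lemma}\label{l-irreducible}
Let $S$ be a closed $G$-invariant real subspace of $V(X)$, containing $1$ in the unital cases. If $S\ne V(X)$, then $S=\{0\}$ in the non-unital cases, and $S=\BR1$ in the unital cases.
\end{lemma}

\begin{proof}
In the non-unital cases, any two unit vectors are matched by an isomorphism of their spans. By Fact \ref{f-X} (iii), each orbit on the unit sphere is dense in the sphere.

In the unital cases, let $m(a)$ and $M(a)$ be the least and greatest values of $a\in V(X)$ at a state. Up to adding a real multiple of $1$ and rescaling, each $a\notin\BR1$ has $m(a)=0$ and $M(a)=1$. The span of $1$ and $a$ is then isomorphic to $\ell_\infty^2$, with $a$ going to $(0,1)$. Indeed, for matrices $\alpha,\beta$, the convex function $t\mapsto\|\alpha+t\beta\|$ on $[0,1]$ attains its maximum at an endpoint. So by Fact \ref{f-X} (iii), the orbit of any such $a$ is dense in the set of all of them.
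\end{proof}

\begin{lemma}\label{l-compact}
Every compact normal subgroup $N$ of $G$ is contained in $\Theta$.
\end{lemma}

\begin{proof}
Let $u\in N$, let $x\in V(X)$ be a unit vector, and let $C$ be the subobject generated by $x$. We claim that $y=ux$ belongs to $C$. If not, Remark \ref{r-difference} (ii) gives $f,f'\in K(X)$ that agree on $C$, with $c=|f(y)-f'(y)|>0$.

Fix $n$, and let $\varepsilon=c/12$ and $E=C+\BF y$. Apply Lemma \ref{l-realize}, with each $E_i=E$, to the following tuples. One is $(\theta,\ldots,\theta)$, where $\theta$ is $(E,\varepsilon)$-fine. For each $t\le n$, another has $f'$ in place $t$ and $f$ elsewhere. For $i\ne k$ we get
$$\|h_ix-h_kx\|\le2\varepsilon,\qquad\|h_iy-h_ky\|\ge c-2\varepsilon.$$
The element $h_1^{-1}h_iuh_i^{-1}h_1$ of $N$ sends $x$ to within $2\varepsilon$ of $h_1^{-1}h_iy$. So $Nx$ has $n$ points at mutual distance at least $c/2$. Since $n$ is arbitrary, this contradicts compactness, and proves the claim.

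In the non-unital cases, every non-zero vector is now an eigenvector of $u$, so $u\in\Theta$. In the unital cases, $u$ acts on $V(X)/\BR1$ as a scalar isometry. Thus $ua=\pm a+\mu(a)1$ on $V(X)$, where $\mu$ is linear. Also, $u$ preserves the functions $m$ and $M$ of the preceding proof. If the sign is $+$, this gives $\mu=0$. If it is $-$, this gives $\mu=M+m$. But $M+m$ is not linear on $\ell_\infty^3$, which embeds in $X$.
\end{proof}

\subsection{The Relations Given by a Topology}

\emph{In this subsection and the next, $\tau$ is a group topology on $G$, not necessarily Hausdorff, that is coarser than or equal to the strong topology. We let $\cu N$ be its filter of neighborhoods of the identity.}

Choose one block from each isomorphism class. For each such $I$, let $K_I=\Mor(X,I)$, and for $g\in G$ let
$$\Gamma_I(g)=\{(f,fg)\colon f\in K_I\}.$$
The non-empty closed subsets of $K_I\times K_I$ form a compact space in the Vietoris topology. Let $\cu H$ be the product of these spaces, and let $\Gamma(g)=(\Gamma_I(g))_I\in\cu H$. Define
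$$\cu D=\bigcap_{W\in\cu N}\overline{\{\Gamma(g)\colon g\in W\}}.$$
If a net $g_\alpha$ converges to the identity in $\tau$, then every cluster point of $\Gamma(g_\alpha)$ belongs to $\cu D$. We regard each $D=(D_I)_I\in\cu D$ as a single closed relation on the disjoint union of the spaces $K_I$.

\begin{rmk}\label{r-limit}
Let $D\in\cu D$.
\begin{itemize}
\item[(i)] Each $D_I$ is convex, and has domain and range $K_I$.
\item[(ii)] $D_{I\times J}=D_I\times D_J$, with the obvious identifications.
\item[(iii)] If $(f,f')\in D_I$ and $\pi\colon I\to J$ is a morphism, then $(\pi f,\pi f')\in D_J$.
\item[(iv)] For each $k\in G$, the relation $\{(fk,f'k)\colon(f,f')\in D\}$ belongs to $\cu D$.
\end{itemize}
\end{rmk}

\begin{proof}
Properties (i)--(iii) hold for each $\Gamma(g)$, and pass to Vietoris limits. The operation in (iv) is continuous and takes $\Gamma(g)$ to $\Gamma(k^{-1}gk)$, and $\cu N$ is invariant under conjugation.
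\end{proof}

\begin{lemma}\label{l-compose}
$\cu D$ satisfies the hypotheses of Lemma \ref{l-greatest}.
\end{lemma}

\begin{proof}
Condition (a) holds because $\Gamma(\id)=\Delta$ and $\Gamma(g^{-1})=\Gamma(g)^{-1}$. Condition (c) holds because $\cu D$ is closed in $\cu H$, and a directed family converges to the closure of its union.

For (b), let $D,D'\in\cu D$. Fix $W\in\cu N$, a finite dimensional subspace $A_0$, a number $\eta>0$, and finitely many triples with $(f_0^t,f_1^t)\in D$ and $(f_1^t,f_2^t)\in D'$. It is enough to find $k\in W$ and morphisms $\chi^t$ such that
\begin{equation}\label{e-compose}
\|\chi^t-f_0^t\|_{A_0}<\eta,\qquad\|\chi^tk-f_2^t\|_{A_0}<\eta.
\end{equation}
For then, as the data increase, any cluster point of the net $\Gamma(k)$ belongs to $\cu D$ and contains $D\circ D'$.

Choose $W_1\in\cu N$ with $W_1^3\subseteq W$. Choose a finite dimensional $A\supseteq A_0$ and $\delta<\eta/2$ with $U(A,5\delta)\subseteq W_1$. By the definition of $\cu D$, there are $g,g'\in W_1$ and morphisms $\alpha^t,\beta^t$ such that on $A$,
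$$\alpha^t,\ \alpha^tg,\ \beta^t,\ \beta^tg'\quad\mbox{are within $\delta$ of}\quad f_0^t,\ f_1^t,\ f_1^t,\ f_2^t,$$
respectively. Let $E=A+gA+g'A$, and let $\theta$ be $(E,\delta)$-fine. Apply Lemma \ref{l-realize}, with $E_1=E_2=E$ and $\varepsilon=\delta$, to the pairs
$$(\alpha^t,\beta^t),\qquad(\theta,\theta g),\qquad(\theta g^{-1},\theta).$$
Each of these pairs $(\varphi_1,\varphi_2)$ satisfies $\|\varphi_1g-\varphi_2\|_A\le2\delta$. So $\|h_1g-h_2\|_A\le4\delta$, and $u=g^{-1}h_1^{-1}h_2$ belongs to $W_1$. Put $k=gug'\in W$ and $\chi^t=\psi^th_1$. Then $\chi^tk=\psi^th_2g'$. By Lemma \ref{l-realize} (i), on $A$ the maps $\chi^t$ and $\chi^tk$ are within $\delta$ of $\alpha^t$ and $\beta^tg'$. This gives (\ref{e-compose}).
\end{proof}

Let $R$ be the greatest reflexive member of $\cu D$. Each $R_I$ is a closed convex equivalence relation.

\begin{prop}\label{p-dichotomy}
Either $R_\BF$ is the diagonal, or $R_I=K_I\times K_I$ for every block $I$.
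\end{prop}

\begin{proof}
By Proposition \ref{p-subspace}, $R_\BF$ is the relation of agreeing on a closed subspace $S$ of $V(X)$. By Remark \ref{r-limit} (iv) and the maximality of $R$, the space $S$ is $G$-invariant. So by Lemma \ref{l-irreducible}, $R_\BF$ is either the diagonal or the whole of $K(X)\times K(X)$.

Assume the latter, and let $f,f'\in K_I$. By Lemma \ref{l-cancel}, it suffices to show that $f-f'$ belongs to the real vector space $Z_{R_I}$.

In the non-unital cases, $f-f'$ is a sum of positive multiples of maps $x\mapsto\varphi(x)e$, where $\varphi\in K(X)$ and $e$ is a unit vector of $I$. The map $\lambda\mapsto\lambda e$ is a morphism from $\BF$ to $I$, and $(\varphi,0)\in R_\BF$. So by Remark \ref{r-limit} (iii), each of these maps belongs to $Z_{R_I}$.

In the unital cases, choose a real basis of $V(I)$ consisting of projections. The coordinates of $f-f'$ in this basis are self-adjoint and vanish at $1$. By Remark \ref{r-difference} (i), $f-f'$ is a sum of non-negative multiples of maps $x\mapsto(\varphi(x)-\varphi'(x))p$, where $\varphi,\varphi'\in K(X)$ and $p$ is a projection. By Remark \ref{r-limit} (ii), the morphisms $(\varphi,\varphi')$ and $(\varphi',\varphi')$ into $\BF^2$ are $R$-related. Compose both with the morphism $(\lambda,\mu)\mapsto\lambda p+\mu(1-p)$. The results are $R$-related, and their difference is the given map.
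\end{proof}

\subsection{The Two Cases}

\begin{prop}\label{p-diagonal}
Suppose $R_\BF$ is the diagonal. Then there is a closed subgroup $N$ of $\Theta$ such that $\tau$ is the inverse image of the quotient topology of $G/N$.
\end{prop}

\begin{proof}
We first show that each net $g_\alpha$ that converges to the identity in $\tau$ has a strongly convergent subnet. Passing to a subnet, we may assume that $\Gamma(g_\alpha)$ converges to some $D\in\cu D$. By Lemma \ref{l-greatest}, $D^{-1}\circ D\subseteq R$. So $D_\BF$ is the graph of a function.

Suppose that $g_\alpha x$ is not a Cauchy net for some $x\in X$. In all five cases $\|y\|\le2\max_{f\in K(X)}|f(y)|$. So there is a $c>0$ such that, for arbitrarily large $\alpha$ and $\beta$, some $f\in K(X)$ has $|f(g_\alpha x)-f(g_\beta x)|\ge c$. A cluster point $(f_0,f_1,f_2)$ of these triples $(f,fg_\alpha,fg_\beta)$ has $(f_0,f_1)\in D_\BF$, $(f_0,f_2)\in D_\BF$, and $f_1\ne f_2$. This is a contradiction. Hence $g_\alpha$ converges pointwise to an embedding $u$. The same argument with $D^{-1}$ shows that $g_\alpha^{-1}$ converges pointwise. Its limit is an inverse of $u$, so $u\in G$.

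Let $N=\bigcap\cu N$, which is the $\tau$-closure of the identity and is a normal subgroup. The limit $u$ above is also a $\tau$-limit of $g_\alpha$, so it belongs to $N$. Every net in $N$ converges to the identity in $\tau$. Therefore $N$ is strongly compact, and $N\subseteq\Theta$ by Lemma \ref{l-compact}.

Each member of $\cu N$ contains $NU$ for some strongly open neighborhood $U$ of the identity. Conversely, each such $NU$ belongs to $\cu N$. For otherwise, some net outside the strongly open set $NU$ would converge to the identity in $\tau$, and it could have no subnet converging strongly to a point of $N$.
\end{proof}

\begin{prop}\label{p-full}
Suppose $R_I=K_I\times K_I$ for every block $I$. Then $\tau$ is indiscrete.
\end{prop}

\begin{proof}
Let $W\in\cu N$ and $k\in G$. We will show that $k^{-1}\in W$. Choose a symmetric $W_1\in\cu N$ with $W_1^9\subseteq W$. Choose a block $A\subseteq X$ and $\delta>0$ with $U(A,5\delta)\subseteq W_1$. Let $\rho\colon X\to A$ be a morphism that is the identity on $A$, and let $\theta\colon X\to B$ be $(A+kA,\delta)$-fine.

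Since $R\in\cu D$, there is a $g\in W_1$ with the following property. If $I$ is $A$ or $B$, and $f,f'\in K_I$, then some $\varphi\in K_I$ satisfies
\begin{equation}\label{e-free}
\|\varphi-f\|_A\le\delta,\qquad\|\varphi g-f'\|_A\le\delta.
\end{equation}
By a \emph{bridge} from $f$ to $f'$ we mean a pair $(\alpha,\alpha')$ of morphisms with
$$\|f-\alpha\|_A\le\delta,\qquad\|\alpha g-\alpha'\|_A\le2\delta,\qquad\|\alpha'g^{-1}-f'\|_A\le\delta.$$
If $I$ is $A$ or $B$, there is a bridge between any two members $f,f'$ of $K_I$. To get one, let $\alpha$ and $\chi$ be given by (\ref{e-free}) for the pairs $(f,f)$ and $(f',f)$, and put $\alpha'=\chi g$.

Now let
$$(g_1,g_2,g_3,g_4,g_5)=(k,g,g^{-1},g,g^{-1}),$$
with indices taken modulo $5$. A \emph{cycle} is a tuple $(\varphi_1,\ldots,\varphi_5)$ of morphisms from $X$ into one block, such that $\|\varphi_ig_i-\varphi_{i+1}\|_A\le2\delta$ for each $i$. Let $f$ be any morphism from $X$ into any block. The following three tuples are cycles:
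$$\begin{array}{ll}
(\theta,\ \alpha,\ \alpha',\ \theta,\ \theta g),&\mbox{where $(\alpha,\alpha')$ is a bridge from $\theta k$ to $\theta$;}\\[2pt]
(f\rho k^{-1},\ f,\ fg,\ f\alpha,\ f\alpha'),&\mbox{where $(\alpha,\alpha')$ is a bridge from $\rho$ to $\rho k^{-1}$;}\\[2pt]
(f\rho,\ f\alpha,\ f\alpha',\ f,\ fg),&\mbox{where $(\alpha,\alpha')$ is a bridge from $\rho k$ to $\rho$.}
\end{array}$$
The first bridge takes values in $B$, and the other two in $A$. In checking the last two tuples, one uses that $f$ is a contraction and that $f\rho=f$ on $A$.

Put $E_i=A+g_iA$. The first cycle has an $(E_1,\delta)$-fine entry in place $1$. Since $f$ is arbitrary, for each $i>1$ there is a cycle with an $(E_i,\delta)$-fine entry in place $i$. Apply Lemma \ref{l-realize} to these five cycles, with $\varepsilon=\delta$. We get $h_1,\ldots,h_5\in G$ with $\|h_ig_i-h_{i+1}\|_A\le4\delta$. Thus each $u_i=g_i^{-1}h_i^{-1}h_{i+1}$ belongs to $W_1$. Since $g_iu_i=h_i^{-1}h_{i+1}$, the product $g_1u_1\cdots g_5u_5$ is the identity. Therefore
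$$k^{-1}=u_1\,g\,u_2\,g^{-1}u_3\,g\,u_4\,g^{-1}u_5\in W_1^9\subseteq W.\qedhere$$
\end{proof}

\subsection{The Minimality Theorem}

\begin{thm}\label{t-minimal} (Minimality Theorem)
In each of the five cases, the group topologies on $G$ that are coarser than or equal to the strong topology are exactly the indiscrete topology and the inverse images of the quotient topologies of $G/N$, where $N$ is a closed subgroup of $\Theta$. In particular, $G$ is totally minimal.
\end{thm}

\begin{proof}
The classification follows from Propositions \ref{p-dichotomy}, \ref{p-diagonal}, and \ref{p-full}. Given a continuous homomorphism of $G$ onto a Hausdorff group $H$, apply it to the inverse image of the topology of $H$. Either $H$ is trivial, or the kernel is a closed subgroup $N$ of $\Theta$ and the induced map from $G/N$ to $H$ is a homeomorphism. So every such homomorphism is open, which is total minimality.
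\end{proof}

\begin{cor}
(i) On the linear isometry group of the real Gurarij space, exactly three group topologies are coarser than or equal to the strong topology.

(ii) Every non-trivial continuous homomorphism from the automorphism group of the Poulsen simplex, or of the noncommutative Poulsen simplex, into a Hausdorff topological group is a homeomorphism onto a closed subgroup.
\end{cor}

\begin{proof}
In (i), $\Theta=\{\pm1\}$. In (ii), $\Theta$ is trivial, and a Polish subgroup of a Hausdorff topological group is closed.
\end{proof}

\section{Conclusion}

For the Gurarij space and the Poulsen simplex, each hyperimaginary is a closed subspace taken up to a compact group. This makes the theories rosy, with an independence relation that can be read off from the geometry of subspaces. For these objects and their noncommutative analogues, the only continuous homomorphic images of the automorphism group are the evident ones. Both results come from the fact that a closed convex equivalence relation on a dual ball or state space is determined by a subspace. We have not described the imaginaries in the noncommutative cases.

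\end{document}
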